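\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ba}{{\bm a}}
\newcommand{\bd}{{\bm d}}
\newcommand{\mm}{{\bm m}}
\newcommand{\bT}{{\bm T}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\avg}{\mathsf{avg}}
\newcommand{\inj}{\mathsf{inj}}
\newcommand{\CAdv}{\mathsf{CAdv}}
\newcommand{\Err}{\mathsf{Err}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
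\DeclareMathOperator{\Real}{Re}

\title{Sharp thresholds for low coordinate degree algorithms\\ in generalized stochastic block models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when functions of coordinate degree $D$ can detect the hidden labels of a generalized stochastic block model on $n$ objects. Kunisky (2024) proved lower bounds for models with uniform labels and a symmetry condition, with an unspecified constant when the marginal order exceeds two. We define an effective signal-to-noise ratio $\Lambda(D)$ from the characteristic tensor of the model. Unless the first-order marginals already suffice for testing, we prove that the threshold for strong separation is exactly $\Lambda(D)=1$. This holds for all $1\ll D\ll n$, any fixed label distribution, and arbitrary $n$-dependent channels, with no symmetry assumption. In particular, the threshold is universal among channels with the same characteristic tensor. As applications, we find the leading constant in the tradeoff between degree and clause count for planted XOR-SAT and other planted constraint satisfaction problems, and we answer Kunisky's question about noisy sumsets over non-abelian groups.
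\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{low coordinate degree function (LCDF)} is a sum of functions that each depend on few entries of the input. These functions were proposed as a model of testing algorithms in \cite{Hop18} and developed in \cite{Kun24a}. The sequel \cite{Kun24b} proved lower bounds against LCDF for a broad class of models with categorical signals, in terms of a finite-dimensional \emph{characteristic tensor}. It suggested that the difficulty of testing depends only on this tensor, and that a model of marginal order $p_*$ behaves like a spiked $p_*$-tensor model. Lower bounds alone cannot establish either claim.

We sharpen those lower bounds to the optimal constant, remove their structural assumptions, and construct LCDF that match them at every growing sublinear degree.

\subsection{Generalized Stochastic Block Models}

\begin{definition}[Generalized stochastic block model]
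Fix $p,k\ge2$ and a probability measure $\pi$ on $[k]$ of full support. A \emph{generalized stochastic block model (GSBM)} is given by probability measures $(\mu_\ba)_{\ba\in[k]^p}$ on a measurable space $\Omega$. Put $\mu_\avg=\EE_{\ba\sim\pi^{\otimes p}}\mu_\ba$. We observe $Y_S$ for each $S=\{s_1<\dots<s_p\}\subseteq[n]$.
\begin{enumerate}
\item Under $\QQ$, the $Y_S$ are independent with law $\mu_\avg$.
\item Under $\PP$, we draw $x\sim\pi^{\otimes n}$, and then draw $Y_S\sim\mu_{x_S}$ independently, where $x_S=(x_{s_1},\dots,x_{s_p})$.
\end{enumerate}
\end{definition}

Throughout, $p,k,\pi$ are fixed, while $\Omega$ and the $\mu_\ba$ may depend arbitrarily on $n$. The results of \cite{Kun24b} require that $\pi$ be uniform and that the model be weakly symmetric, a condition recalled below. We require neither.

\subsection{Low Coordinate Degree Algorithms}

Let $V_{\le D}\subseteq L^2(\QQ)$ be the span of the functions that depend on at most $D$ of the $Y_S$. Its elements have \emph{coordinate degree} at most $D$. A sequence $f=f_n$ \emph{strongly separates} $\PP$ from $\QQ$ if $\sqrt{\Var_\PP f}+\sqrt{\Var_\QQ f}=o(\EE_\PP f-\EE_\QQ f)$. We use two quantities:
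\[
\CAdv_{\le D}=\sup_{0\neq f\in V_{\le D}}\frac{\EE_\PP f}{\sqrt{\EE_\QQ f^2}},\qquad
\Err_{\le D}=\inf_{f\in V_{\le D}}\big\{\EE_\QQ f^2+\EE_\PP(f-1)^2\big\}.
\]
Strong separation in $V_{\le D}$ is impossible if $\CAdv_{\le D}=O(1)$, and possible if $\Err_{\le D}\to0$. A diverging advantage does not suffice for it, since the advantage ignores the variance under $\PP$.

\subsection{Main Results: General Theory}

Choose $\phi:[k]\to\RR^{k-1}$ with $\EE_\pi\phi=0$ and $\EE_\pi\phi\phi^\top=I$. For $J\subseteq[p]$ put $\phi_J(\ba)=\bigotimes_{i\in J}\phi(a_i)$. The likelihood ratio $L_\ba=d\mu_\ba/d\mu_\avg$ is at most $(\min\pi)^{-p}$, and has a unique expansion
\[
L_\ba(y)=1+\sum_{\emptyset\ne J\subseteq[p]}\langle M_J(y),\phi_J(\ba)\rangle .
\]
Define the matrices $\Gamma_{JJ'}=\EE_{\mu_\avg}M_JM_{J'}^\top$ and $\Gamma_J=\Gamma_{JJ}$, and the scales
\[
\gamma_j(D)=n^{-(p-j/2)}D^{-(j-2)/2}.
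\]

\begin{definition}[Effective signal-to-noise ratio]
For $V:[0,1]\to\RR^{(k-1)\times(k-1)}$ with $\|V\|^2=\int_0^1\|V(t)\|_F^2\,dt<\infty$, set
\[
\Phi_j(V)=\frac1{\gamma_j(D)}\sum_{|J|=j}\ \int_{0<t_1<\dots<t_p<1}\Big\langle\Gamma_J,\bigotimes_{i\in J}V(t_i)\Big\rangle\,dt .
\]
Then define
\[
\Lambda=\Lambda(D)=\sup_V\ e^{1-\|V\|^2/2}\sum_{j=2}^p\Phi_j(V),\qquad
\Lambda_1=n^{p-1/2}\sum_{|J|=1}\Tr\Gamma_J .
\]
\end{definition}

The number $\Lambda_1$ measures the signal in single labels, such as unequal expected degrees in a graph. It vanishes under the hypotheses of the main theorems of \cite{Kun24b}.

\begin{theorem}[Sharp lower bound]\label{thm:lower}
Let $D=o(n)$. If $\Lambda_1=O(1)$ and $\limsup\Lambda(D)<1$, then $\CAdv_{\le D}=O(1)$. Hence functions of coordinate degree at most $D$ cannot strongly separate $\PP$ from $\QQ$.
\end{theorem}

\begin{theorem}[Matching upper bound]\label{thm:upper}
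Let $D\to\infty$ and $D=o(n)$. If $\Lambda_1\to\infty$ or $\liminf\Lambda(D)>1$, then $\Err_{\le D}\to0$. Hence functions of coordinate degree at most $D$ strongly separate $\PP$ from $\QQ$.
\end{theorem}

\begin{remark}[Linear degree]\label{rem:linear}
For each $\eps>0$ there is $c=c(\eps,p,k,\pi)>0$ such that $D\le cn$, $\Lambda_1\le1/\eps$ and $\Lambda(D)\le1-\eps$ imply $\CAdv_{\le D}\le1/c$. Indeed, counterexamples with $c\to0$ would contradict Theorem~\ref{thm:lower}.
\end{remark}

To compare with \cite{Kun24b}, let $\pi$ be uniform. The \emph{characteristic tensor} $\bT^{(p)}\in(\RR^{k^2})^{\otimes p}$ has the entry $\frac1{p!}\EE_{\mu_\avg}(L_\ba-1)(L_{\bm b}-1)$ at $((a_1,b_1),\dots,(a_p,b_p))$. The model is \emph{weakly symmetric} if this tensor is symmetric. Averaging over $p-j$ of its axes gives $\bT^{(j)}$, and the \emph{marginal order} is the least $j$ with $\bT^{(j)}\ne0$. Write $\|\bT^{(j)}\|_\inj=\max_{\|v\|=1}|\langle\bT^{(j)},v^{\otimes j}\rangle|$.

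\begin{corollary}[Optimal constant for every marginal order]\label{cor:tensor}
Consider weakly symmetric GSBMs with uniform labels and marginal order at least $p_*\ge2$. Let $D\to\infty$, $D=o(n)$ and $\eps>0$, and put
\[
c_*=\frac{k^{p_*}}{e\binom p{p_*}}\Big(\frac e{p_*}\Big)^{p_*/2}.
\]
\begin{enumerate}
\item If $\|\bT^{(p_*)}\|_\inj\le(1-\eps)c_*\gamma_{p_*}(D)$ and $\|\bT^{(j)}\|_\inj=o(\gamma_j(D))$ for $j>p_*$, then strong separation in $V_{\le D}$ is impossible.
\item If $\|\bT^{(p_*)}\|_\inj\ge(1+\eps)c_*\gamma_{p_*}(D)$, then it is possible.
\end{enumerate}
\end{corollary}

The general theorem of \cite{Kun24b} proves impossibility when $\max_j\|\bT^{(j)}\|_\inj\le c\gamma_{p_*}(D)$ for an unspecified $c$. For $p_*=2$, that paper reaches the constant $c_*=k^2/(p(p-1))$ at degree $O(n/\log n)$. Remark~\ref{rem:linear} recovers both statements and extends the second to degree $cn$. Also, the $\Gamma_J$ are linear functions of $\bT^{(p)}$. Models with the same characteristic tensor therefore have the same threshold, which is the universality suggested there.

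Several recent works give upper bounds for particular models, up to constant factors in the signal strength. Schmidhuber and Hastings \cite{SH26} obtain the tradeoff for planted XOR-SAT and Boolean constraint problems with a spectral algorithm, at levels up to $n^{1-\Omega(1)}$. See also \cite{Mao26,BFK26}. Buckser and Wein \cite{BW26} prove strong separation for Gaussian tensor PCA. For sparse models of marginal order two, cycle counts are the classical test above the Kesten--Stigum threshold \cite{MNS15,MSS24}. Our results concern degree, and we claim no improved running times.

We do not treat the critical case $\Lambda\to1$. Some upper limit on $D$ is necessary in Theorem~\ref{thm:lower}, since unrestricted tests can succeed when $\Lambda<1$. This happens for synchronization over large groups \cite[Section 6]{PWBM16}.

The lower bound refines the overlap method of \cite{KWB22,Kun24a,Kun24b}. The upper bound starts from weighted subgraph counts $f_d$ with $d$ hyperedges, in the spirit of \cite{HS17,KMW24}, which we write as Gaussian integrals. When $d$ is large, a single $f_d$ need not concentrate under $\PP$. We show that its fluctuations depend analytically on $d$, and cancel them with a signed combination of $o(D)$ counts whose degrees are all close to $D$.

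\subsection{Main Results: Applications}

\subsubsection{Planted Constraint Satisfaction}

The following is a version of the model of \cite{FPV18}. Fix a nonconstant, permutation-invariant $Q:\{\pm1\}^p\to\RR_{\ge0}$ of mean one, with Fourier coefficients $\widehat Q(J)$. Each $p$-set $S$ independently receives a clause with probability $m/\binom np$. The signs $y\in\{\pm1\}^p$ of a clause are uniform under $\QQ$. Under $\PP$ they have law $2^{-p}Q(y_1x_{s_1},\dots,y_px_{s_p})$, where $x$ is uniform in $\{\pm1\}^n$. Let $j$ be the least positive integer for which $w=\sum_{|J|=j}\widehat Q(J)^2$ is nonzero.

\begin{theorem}[Threshold for planted constraint satisfaction]\label{thm:csp}
Suppose $j\ge2$, $D\to\infty$, $D=o(n)$ and $\eps>0$. Put
\[
m_*=\frac D{ew}\Big(\frac{en}{jD}\Big)^{j/2}.
\]
Strong separation in $V_{\le D}$ is impossible if $m\le(1-\eps)m_*$, and possible if $m\ge(1+\eps)m_*$.
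\end{theorem}

For $p$-XOR-SAT with bias $\rho$, we have $j=p$ and $w=\rho^2$. The order of $m_*$ appears in \cite{Kun24b,Mao26,SH26}, and the theorem identifies its leading constant.

\subsubsection{Group Problems}

Let $*$ be an operation on $[k]$ whose multiplication table is a Latin square, let $\pi$ be uniform, and fix $\gamma>0$. In the \emph{truth-or-Haar model}, $Y_{ij}$ for $i<j$ equals $x_i*x_j$ with probability $\gamma/\sqrt n$, and is otherwise uniform.

\begin{theorem}[Threshold for Latin squares]\label{thm:latin}
If $\gamma<1$, then strong separation in $V_{\le cn}$ is impossible for some $c>0$. If $\gamma>1$, then it is possible in $V_{\le D}$ for every $D\to\infty$.
\end{theorem}

The choice $g*h=gh^{-1}$ gives synchronization. The choice $g*h=gh$ gives the noisy sumset model, for which \cite{Kun24b} proved a lower bound over abelian groups and asked about the general case.

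\section{Preliminaries}

\subsection{Notation}

Limits are taken along any sequence of $n$ tending to infinity, and always $D=o(n)$. Constants $c,C>0$ do not depend on $n$ and may change from line to line. Estimates on polynomials of bounded degree are meant coefficientwise. For a multi-index $\mm$ we write $m=\sum_jm_j$, $z^\mm=\prod_jz_j^{m_j}$ and $\mm!=\prod_jm_j!$. We put $t_\pm=\max(\pm t,0)$, $\gamma_j=\gamma_j(D)$ and $\delta=\sqrt{D/n}$, so that $\gamma_{j-1}=\delta\gamma_j$.

\subsection{A Cauchy--Schwarz Inequality for Tensor Products}

\begin{lemma}\label{lem:lieb}
Let $X,X'$ be possibly dependent random real square matrices taking finitely many values. For every real vector $u$,
\[
2\,|\langle u,\EE[X\otimes X']u\rangle|\le\big\langle u,\big[(\EE X^\top X)^{1/2}\otimes(\EE X'^\top X')^{1/2}+(\EE XX^\top)^{1/2}\otimes(\EE X'X'^\top)^{1/2}\big]u\big\rangle .
\]
\end{lemma}
\begin{proof}
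The singular value decomposition gives $2|\langle u,Wu\rangle|\le\langle u,[(W^\top W)^{1/2}+(WW^\top)^{1/2}]u\rangle$. Apply this to $W=X\otimes X'$. By Lieb's concavity theorem \cite{Lie73,And79}, $(P,P')\mapsto P^{1/2}\otimes P'^{1/2}$ is jointly concave on positive semidefinite matrices, in the semidefinite order. Jensen's inequality finishes the proof.
\end{proof}

\subsection{Moderate Deviations}

The bounds in this subsection are uniform over $1\le m\le D$.

\begin{lemma}\label{lem:md}
Let $X_i$ be at most $n$ independent centered vectors in a fixed Euclidean space, with $\EE e^{c\|X_i\|}\le C$. Put $U=(mn)^{-1/2}\sum_iX_i$. The following hold for large $n$.
\begin{enumerate}
\item[(a)] $\EE e^{m\|U\|}\le e^{Cm}$.
\item[(b)] If $\frac1n\sum_i\mathrm{Cov}(X_i)\preceq(1+o(1))I$, then $\EE[e^{m\|U\|^2/2};\|U\|\le T]\le C_{T,\eps}e^{\eps m}$ for fixed $T,\eps>0$.
\item[(c)] If $\Xi\ge1$ is any random variable with $\EE e^{cm\Xi}\le e^{Cm}$, then for each $K$ there is $T$ with $\EE[(K\Xi)^{Km};\Xi>T]\le e^{-Km}$.
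\end{enumerate}
\end{lemma}
\begin{proof}
For fixed $v$, Taylor expansion gives
\[
\log\EE e^{m\langle v,U\rangle}=\frac m{2n}\sum_i\EE\langle v,X_i\rangle^2+O\big(m\sqrt{m/n}\big).
\]
For (a), bound $\|U\|$ by a maximum of finitely many linear forms. For (b), use $\|U\|^2/2\le\max_v(\langle v,U\rangle-\|v\|^2/2)+\eps/2$, where $v$ ranges over a finite net of the ball of radius $T$. For (c), choose $T$ so that $(Kt)^K\le e^{ct-C-K}$ for all $t>T$.
\end{proof}

\begin{lemma}\label{lem:squares}
Let $\chi_1,\dots,\chi_n\ge1$ be independent with $\EE e^{c\chi_i}\le C$. Put $Z=\frac1m\sum_i\min(\chi_i,m\chi_i^3/n)$ and $u_S=\gamma_p(m)\prod_{i\in S}\chi_i$. Then $Z\ge\frac1n\sum_i\chi_i$, $\EE e^{cmZ/2}\le e^{C'm}$, and
\[
\sum_{|S|=p}\min(u_S,u_S^2)\le C'Z^{2p}(1+m^2/n).
\]
\end{lemma}
\begin{proof}
The first claim holds termwise. By $e^t\le1+te^t$, each factor of $\EE e^{cmZ/2}$ is $1+O(m/n)$, which gives the second. Call $i$ large if $\chi_i^2>n/m$. The sum of $\chi_i$ over large $i$ is at most $mZ$, and the sum of $\chi_i^2$ over the other $i$ is at most $nZ$. Use $u_S$ if every element of $S$ is large, and $u_S^2$ otherwise. The total is at most
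\[
\gamma_p(m)(mZ)^p+\gamma_p(m)^2\,nZ\,(nZ+m^2Z^2)^{p-1}\le Z^{2p}m\big[(m/n)^{p/2}+(1/m+m/n)^{p-1}\big].\qedhere
\]
\end{proof}

\subsection{Extrapolation in the Degree}

The next lemma is a form of Richardson extrapolation, expressed by a N\"orlund--Rice integral \cite{FS95}.

\begin{lemma}\label{lem:rice}
Fix $\eta\in(0,1/10)$ and an integer $q_0\geq1$. Let $D\to\infty$, $\sqrt D\le\ell=o(D)$ and $h=D/\sqrt\ell$. There are multiples $d_1,\dots,d_\ell\in[(1-\eta)D,D]$ of $q_0$, real numbers $c_i$ with $\sum_i|c_i|\le e^{o(D)}$, and a rational function $W$ with the following properties. For $0<r_0\le D/2$, let $\mathcal C$ be the clockwise boundary of $\{\Real r\ge r_0,\ |r|\le3D\}$. If $F$ is analytic on this region, then
\[
\sum_ic_iF(d_i)=\frac1{2\pi\mathrm ih}\oint_{\mathcal C}W(r)F(r)\,dr .
\]
On $\mathcal C$ we have $|W(r)|\le\exp((3r_0^2-|r|^2/5)/h^2)$. Finally, $W(hz)=e^{\varsigma z^2}+o(1)$ locally uniformly, for some $\varsigma=\varsigma_n\in[1,2]$.
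\end{lemma}
\begin{proof}
Take equally spaced $d_i$ with spacing of order $D/\ell$, and put $W(r)=\prod_i(1-r^2/d_i^2)^{-1}$. The residue theorem gives the identity, with
\[
|c_i|=\frac{d_i}{2h}\prod_{j\ne i}\frac{d_j^2}{|d_j^2-d_i^2|}\le\frac{D(C\ell)^{\ell-1}}{(i-1)!\,(\ell-i)!}\le e^{O(\ell)}.
\]
Let $w=r/d_i$ and $a=\Real w$. On the vertical side $a\le5/9$, and the identity $|1-w^2|^2=(1+|w|^2)^2-4a^2$ gives
\[
|1-w^2|\ge(1+|w|^2)\frac{1-a^2}{1+a^2}\ge\exp\Big(\frac{|r|^2/5-3r_0^2}{D^2}\Big).
\]
On the arc, $|1-w^2|\ge8\ge e^{9/5}$. Multiplying over $i$ bounds $W$. The last claim follows by expanding $\log W$, with $\varsigma=h^2\sum_id_i^{-2}$.
\end{proof}

\subsection{Level Sets of Polynomials}

We will apply Laplace's method to a polynomial that varies with $n$ and may have degenerate maxima. The following lemma replaces a nondegeneracy assumption.

\begin{lemma}\label{lem:level}
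Fix $N$, $q_0$ and a degree. There is a constant $A$ with the following property. Let $\theta$ be uniform on a centered sphere in $\RR^N$, let $\Psi\ge0$ be a nonzero form of the given degree, and put $\psi=\Psi^{1/q_0}$. For every $h\ge A$ there is $\psi_0$ with $0\le h\log(\max\psi/\psi_0)\le A\log h$, such that $t=h\log(\psi_0/\psi(\theta))$ and $v_0=\Pr[t\le0]$ satisfy, for all $u\ge0$,
\[
v_0\ge h^{-A},\qquad \Pr[t\le u]\le Ae^{u^2/200}v_0,\qquad \Pr[t\le-u]\le Ae^{-u^2/A}v_0 .
\]
\end{lemma}

The proof uses two published results on globally subanalytic sets and functions. These are the ones definable from polynomials and restrictions of analytic functions to compact boxes.
\begin{itemize}
\item \emph{Preparation} \cite{LR97}. The domain of a globally subanalytic $f(\lambda,s)$, with $s\in\RR$, splits into finitely many cells whose fibers over $\lambda$ are points or intervals. On each cell, $f=a(\lambda)|s-s_0(\lambda)|^rU(\lambda,s)$, where $r$ is rational and $U$ lies between two positive constants.
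\item \emph{Volumes} \cite{CLR00,CM11}. The volume of the fibers of a globally subanalytic family of bounded sets is a polynomial in finitely many globally subanalytic functions of the parameters and logarithms of positive such functions.
\end{itemize}

\begin{proof}
Call $f(\lambda,s)$ \emph{tame} if there is $c_0>0$ such that, for every $\lambda$, every interval $I$ in the domain has a subinterval of length $c_0|I|$ on which $\sup|f|\le c_0^{-1}\inf|f|$. Globally subanalytic functions are tame: take the longest intersection of $I$ with a cell, and then its quarter farthest from $s_0(\lambda)$.

Volume functions are tame too. Let $f_i$ be the functions whose logarithms appear. Pass successively to a subinterval on which each $f_i$ is within a constant factor of some number $a_i$. There, write $\log f_i=b_i+\log(f_i/a_i)$ and regard $a_i,b_i$ as additional parameters. The logarithm is now restricted to a compact interval, so the volume agrees with a fixed globally subanalytic function, and we pass to one more subinterval.

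Put $v(u)=\Pr[h\log(\max\psi/\psi)\le u]$. As a function of $s=u/h\in[0,1]$ and the coefficients of $\Psi$, this is the normalized volume of a globally subanalytic cone in the unit ball. So $v$ is tame on $[0,h]$, with $c_0$ independent of $\Psi$ and $h$. Also $v(1)\ge h^{-C}$, because $\Psi/\max\Psi$ has a bounded Lipschitz constant on the unit sphere.

Set $u_0=1$. Let $u_{i+1}$ be the least $u>u_i$ with $v(u)\ge2c_0^{-1}e^{(u-u_i)^2/200}v(u_i)$, if there is one. The least value is attained, since $v$ is right-continuous. As $v\le1$, both the number of steps and the sum of their squared lengths are $O(\log h)$. So the process stops at some $u_*=O(\log h)$. Take $\psi_0=e^{-u_*/h}\max\psi$. Then $v_0=v(u_*)$, and the first two inequalities follow.

For the third we may assume $2\le u\le u_*$. By tameness, $[u_*-u+1,u_*]$ has a subinterval of length $c_0u/2$ that contains no entire step $[u_i,u_{i+1}]$. Hence some step meets this subinterval in an interval of length at least $c_0u/4$. Let $u'$ be the left endpoint of that intersection. Minimality of $u_{i+1}$ gives
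\[
v_0\ge v(u_{i+1})\ge e^{(u_{i+1}-u')^2/200}v(u')\ge e^{(c_0u/4)^2/200}v(u_*-u).\qedhere
\]
\end{proof}

\section{Main Lower Bound}

\subsection{Discretization}

Suppose that $\Lambda$ and $\Lambda_1$ are bounded. Taking $V\equiv I$ shows that $\Tr\Gamma_J\le C\gamma_{|J|}(D)$ for $|J|\ge2$. The scale $\gamma_j(m)$ is nonincreasing in $m$ for $j\ge2$ and increasing for $j=1$. By the Cauchy--Schwarz inequality and the bound $L_\ba\le C$, we obtain
\begin{equation}\label{eq:size}
\|\Gamma_{JJ'}\|+\|\EE_{\mu_\ba}M_JM_{J'}^\top\|\le C\sqrt{\gamma_{|J|}(m)\gamma_{|J'|}(m)}\qquad(1\le m\le D).
\end{equation}

Split $[n]$ into consecutive blocks $I_1,\dots,I_B$ of size $n/B+O(1)$, where $B\geq p$ is fixed. Call $S$ \emph{transversal} if its elements lie in distinct blocks. For $V=(V_b)_{b\in[B]}$ put $\|V\|^2=\frac1B\sum_b\|V_b\|_F^2$ and
\[
\Phi^B_j(V)=\frac1{\gamma_jB^p}\sum_{|J|=j}\ \sum_{b_1<\dots<b_p}\Big\langle\Gamma_J,\bigotimes_{i\in J}V_{b_i}\Big\rangle .
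\]
Define $\Lambda^B$ from these forms as $\Lambda$ was defined from the $\Phi_j$.

Lemma~\ref{lem:lieb} for deterministic matrices gives $2|\Phi_j^B(V)|\le\Phi_j^B((V^\top V)^{1/2})+\Phi_j^B((VV^\top)^{1/2})$, and likewise for $\Phi_j$. So both suprema may be restricted to positive semidefinite $V$, where every term is nonnegative. It follows that
\begin{equation}\label{eq:abs}
\sum_{j\ge2}|\Phi^B_j(V)|\le\Lambda^Be^{\|V\|^2/2-1},\qquad\Lambda^B\le\Lambda\le\Lambda^B+CB^{-1/2}.
\end{equation}
For the last inequality, replace $V(t)$ by its block averages. This does not increase the norm, and it preserves the integral outside a region of measure $O(1/B)$. That region contributes $O(B^{-1/2}\|V\|^j)$ by Cauchy--Schwarz.

\subsection{Proof of Theorem~\ref{thm:lower}: Sharp Lower Bound}

\begin{proof}
The likelihood ratio is $\EE_x\prod_S(1+(L_{x_S}(Y_S)-1))$. Expanding the product gives its orthogonal decomposition by sets of coordinates. As in \cite{Kun24a}, for independent $x,x'$ this yields
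\[
\CAdv_{\le D}^2=\sum_{d\le D}\EE\,e_d(w),\qquad w_S=\sum_{J,J'\neq\emptyset}\phi_J(x_S)^\top\Gamma_{JJ'}\phi_{J'}(x'_S),
\]
where $e_d$ is the elementary symmetric polynomial. By \eqref{eq:size}, $\sum_Sw_S^2\le C^2n^p\gamma_p(1)^2=C^2$. Apply Cauchy's estimate to $\prod_S(1+zw_S)$ on the circle $|z|=d/(|\sum_Sw_S|+C\sqrt d)$, using $|1+u|\le e^{\Real u+|u|^2/2}$. This gives
\begin{equation}\label{eq:ed}
|e_d(w)|\le\Big[\frac ed\Big(\Big|\sum_Sw_S\Big|+C\sqrt d\Big)\Big]^d .
\end{equation}

We bound the $L^d$ norm of $\sum_Sw_S$ for $2\le d\le D$. Hypercontractivity \cite[Theorem 10.21]{OD14} states that $\|f\|_d\le(Cd)^{r/2}\|f\|_2$ if $f$ has coordinate degree $r$ in the pairs $(x_i,x'_i)$. The $(J,J')$ term of $w_S$ depends on $r=|J\cup J'|$ such pairs and is centered in each. So it is orthogonal to the corresponding term for all but $n^{p-r}$ sets $S'$. With \eqref{eq:size} at $m=d$, we get the following bounds in $L^d$:
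\begin{itemize}
\item terms with $J\ne J'$ contribute at most $Cd(d/n)^{1/4}$;
\item terms with $J=J'$ and $|J|=1$ contribute at most $C\Lambda_1\sqrt d$;
\item the other terms from the $O(n^p/B)$ non-transversal sets contribute at most $CdB^{-1/2}$.
\end{itemize}
Here $C$ does not depend on $B$. The remaining terms sum to
\[
d\sum_{j\ge2}(d/D)^{j/2-1}\big(\Phi_j^B(U)+o(1)\|U\|^j\big),\qquad U_b=\frac B{\sqrt{dn}}\sum_{i\in I_b}\phi(x_i)\phi(x'_i)^\top .
\]
Fix $\lambda\in(\limsup\Lambda,1)$. By \eqref{eq:abs}, this sum is at most $d\min\{\lambda e^{\|U\|^2/2-1},C(1+\|U\|)^p\}$ in absolute value. By Lemma~\ref{lem:md}, its $L^d$ norm is at most $C_{B,\eps}^{1/d}e^\eps\lambda d/e$. Choose $\eps$ small and $B$ large. Then \eqref{eq:ed} gives $\EE|e_d(w)|\le C\lambda'^d$ for some $\lambda'<1$, and the sum over $d$ is bounded.
\end{proof}

\section{Main Upper Bound}

Until Section~\ref{sec:proof} we assume that $\Lambda$ and $\Lambda_1$ are bounded. We fix $B$, and all sums and products over $S$ run over transversal sets.

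\subsection{Gaussian Generating Functions}

Let $g=(g_1,\dots,g_n)$ be an auxiliary array of independent standard Gaussian vectors in $\RR^{k-1}$. Put
\[
X_{S,j}(g)=\sum_{|J|=j}\Big\langle M_J(Y_S),\bigotimes_{i\in J}g_{s_i}\Big\rangle .
\]
Our tests are built from coefficients of products such as $\EE_g\prod_S(1+\sum_jz_jX_{S,j}(g))$. A coefficient of total degree $d$ in $z$ has coordinate degree at most $d$.

For the analysis we condition on $x$. From now on, $\EE_x$ and $\|\cdot\|_x$ denote the expectation and $L^2$ norm over $Y$ given $x$. The \emph{cells} $I_{b,a}=\{i\in I_b:x_i=a\}$ have sizes $n_{b,a}$. Define
\[
\xi_x=\delta^{-1/2}\max_{b,a}\Big|\frac{Bn_{b,a}}{n\pi_a}-1\Big|,\qquad G_{b,a}=n_{b,a}^{-1/2}\sum_{i\in I_{b,a}}g_i,
\]
with $G_{b,a}=0$ for an empty cell. Call $x$ \emph{typical} if $\xi_x\le\delta^{1/4}$. For typical $x$, the vector $G$ is standard Gaussian in $\RR^N$, where $N=Bk(k-1)$. Hoeffding's inequality gives
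\begin{equation}\label{eq:xi}
\PP[\xi_x\ge u]\le Ce^{-cDu^2/\delta},\qquad\PP[x\text{ is atypical}]\le Ce^{-cD/\sqrt\delta}.
\end{equation}
For $U=(U_{b,a})$ put $\|U\|^2=\frac1B\sum_{b,a}\pi_a\|U_{b,a}\|_F^2$ and
\[
\widetilde\Phi_j(U)=\frac1{\gamma_jB^p}\sum_{|J|=j}\ \sum_{b_1<\dots<b_p}\EE_{\ba\sim\pi^{\otimes p}}\Big\langle\EE_{\mu_\ba}M_JM_J^\top,\bigotimes_{i\in J}U_{b_i,a_i}\Big\rangle .
\]

\begin{lemma}[Conditional moments]\label{lem:mom}\leavevmode
\begin{enumerate}
\item[(a)] We have $\sum_S\EE_xX_{S,j}(g)=DF_{j,x}(G/\sqrt D)$ for a form $F_{j,x}$ of degree $j$ with coefficients $O((1+\xi_x)^p)$. For typical $x$, $F_{j,x}=F_j+O(\xi_x)$, where $F_j=\Phi^B_j\circ\mathcal V+o(1)$ does not depend on $x$. Here $\mathcal V(G)_b=\sqrt B\sum_a\sqrt{\pi_a}\,G_{b,a}\phi(a)^\top$, which satisfies $\mathcal V\mathcal V^*=I$.
\item[(b)] Let $1\le m\le D$ and $\lambda_j=(D/m)^{(j-2)/4}$. For any arrays $g,g'$, the quantity
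\[
m^{-1}\lambda_j\lambda_{j'}\sum_S\EE_x[X_{S,j}(g)X_{S,j'}(g')]
\]
is a polynomial of degree at most $p$, with bounded coefficients, in
\[
\mathsf U_{b,a}=\frac B{\pi_a\sqrt{mn}}\sum_{i\in I_{b,a}}g_ig_i'^\top,\quad
\mathsf u_{b,a}=\frac1{m^{1/4}n^{3/4}}\sum_{i\in I_{b,a}}g_i,\quad
\mathsf u'_{b,a}=\frac1{m^{1/4}n^{3/4}}\sum_{i\in I_{b,a}}g'_i .
\]
For typical $x$, its part not involving $\mathsf u,\mathsf u'$ is $\mathbf 1\{j=j'\}\widetilde\Phi_j+o(1)$.
\item[(c)] For every real $U$ there are $V,V'$ of norm $\|U\|$ such that, for all $j\ge2$,
\[
|\widetilde\Phi_j(U)|\le\tfrac12\big(\Phi_j^B(V)+\Phi_j^B(V')\big)+C\sqrt\delta\,\|U\|^j .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For (a) and (b), fix the cell of each element of $S$. The sum over $S$ then factors into sums over cells.

For (a), use $\EE_{\mu_\ba}M_J=\sum_{J'}\Gamma_{JJ'}\phi_{J'}(\ba)$. Each position in $J'\setminus J$ gives a factor $\sum_an_{b,a}\phi(a)=O(n\sqrt\delta\,\xi_x)$. By \eqref{eq:size}, the pair $(J,J')$ contributes coefficients $O(\delta^{|J\setminus J'|/2}\xi_x^{|J'\setminus J|})$ to $F_{j,x}$. Define $F_j$ by replacing each $n_{b,a}$ with $n\pi_a/B$. The terms with $J=J'$ then give $\Phi^B_j\circ\mathcal V$.

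For (b), positions in $J\cap J'$, $J\setminus J'$ and $J'\setminus J$ give factors $\mathsf U$, $\mathsf u$ and $\mathsf u'$ respectively, and the other positions give cell sizes. Since $\lambda_j^2\gamma_j=\gamma_j(m)$, each coefficient is at most $Cm^{-1}\sqrt{\gamma_j(m)\gamma_{j'}(m)}\,n^p(m/n)^{(j+j')/4}=C$. The terms with $J=J'$ give $\widetilde\Phi_j+o(1)$.

For (c), take $V_b=(\sum_a\pi_aU_{b,a}^\top U_{b,a})^{1/2}$ and $V'_b=(\sum_a\pi_aU_{b,a}U_{b,a}^\top)^{1/2}$. In a summand of $\widetilde\Phi_j$, first draw $y\sim\mu_\avg$, and then draw $\ba$ from the posterior $L_\ba(y)\pi^{\otimes p}(\ba)$. On any proper subset of $J$, the posterior marginal has density at most $1+C\eta(y)$ with respect to the prior, where $\eta(y)=\sum_{\emptyset\ne J'\subsetneq J}\|M_{J'}(y)\|$. Split $J$ into two nonempty parts, and apply Lemma~\ref{lem:lieb} to the two corresponding tensor products, with $u=M_J(y)$. Since the square root is operator monotone, the posterior expectation is at most
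\[
\frac{1+C\eta(y)}2\Big\langle M_J(y),\Big[\bigotimes_{i\in J}V_{b_i}+\bigotimes_{i\in J}V'_{b_i}\Big]M_J(y)\Big\rangle
\]
in absolute value. Finally, $M_J$ is bounded, so $\EE[\eta\|M_J\|^2]\le C\sqrt{\gamma_{j-1}\gamma_j}=C\sqrt\delta\,\gamma_j$.
\end{proof}

In a sparse model, the covariance of an observation can change by a constant factor with its labels. Part (c) ensures that this does not move the threshold. Under $\QQ$ the same calculations apply, with the cells of any typical $x$. The first moments then vanish, and $\widetilde\Phi_j(U)$ is replaced by $\Phi_j^B(\sum_a\pi_aU_{\cdot,a})$, which also satisfies (c).

\subsection{Warmup: Tests of Bounded Degree}

Pass to a subsequence along which the forms $\Phi^B_j$ and $\widetilde\Phi_j$ converge, and let $\Lambda_*=\lim\Lambda^B$. Write the limits for $j=2$ as $\frac12\langle V,\sA V\rangle$ and $\frac12\langle U,\widetilde\sA U\rangle$, with self-adjoint operators. Lemma~\ref{lem:mom}(c) gives $\|\widetilde\sA\|\le\|\sA\|$.

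\begin{proposition}\label{prop:warm}\leavevmode
\begin{enumerate}
\item[(a)] If $\Lambda_1=K$ is constant, then $\liminf\Err_{\le2}\le C/K^2$, where $C=C(p,k,\pi)$.
\item[(b)] If $\|\sA\|>1$, then $\limsup\Err_{\le R}\le CR\|\sA\|^{-R}$ for even $R\ge4$, with $C$ independent of $R$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $j\in\{1,2\}$, take independent arrays $g^{(0)},\dots,g^{(R-1)}$ and put
\[
\mathcal Y(z)=\EE_g\prod_S(1+X_S),\qquad X_S=\sum_\iota z_\iota X_{S,j}(g^{(\iota)}).
\]
Let primes denote independent copies of the arrays, with variables $z'$. Independence of the observations gives
\begin{equation}\label{eq:product}
\EE_x[\mathcal Y(z)\mathcal Y(z')]=\EE_{g,g'}\prod_S(1+w_S),\qquad w_S=\EE_x[X_S+X'_S+X_SX'_S].
\end{equation}
Each fixed coefficient is polynomially bounded in $n$, so by \eqref{eq:xi} we may assume that $x$ is typical.

Expand the product as the formal series $\exp(\sum_Sw_S-\frac12\sum_Sw_S^2+\cdots)$. By \eqref{eq:size}, the coefficients of $\sum_Sw_S^r$ are $O(n^p(\gamma_j(1)\gamma_p(1))^{r/2})$ in every fixed moment norm. For $r\ge2$ this tends to zero unless $j=p=r=2$. In that case, summands with disjoint $S$ are independent, so $\sum_Sw_S^2$ differs from its mean by $o(1)$ in every moment norm. The terms of $w_S$ belonging to different arrays or pairs of arrays are uncorrelated. So this mean vanishes whenever $\sum_\iota z_\iota^2=\sum_\iota z_\iota'^2=0$.

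By Lemma~\ref{lem:mom}, $\sum_Sw_S$ is a polynomial in the cell sums of $g_i^{(\iota)}$, $g_i'^{(\iota')}$ and $g_i^{(\iota)}g_i'^{(\iota')\top}$. These sums are uncorrelated. After normalization they converge, with all moments, to independent Gaussians, while $\mathsf u,\mathsf u'\to0$. For $j=2$ we conclude that, coefficientwise,
\begin{equation}\label{eq:kernel}
\EE_x[\mathcal Y(z)\mathcal Y(z')]\to\prod_\iota\det(I-z_\iota\sA)^{-1/2}\det(I-z'_\iota\sA)^{-1/2}\prod_{\iota,\iota'}\det(I-z_\iota z'_{\iota'}\widetilde\sA)^{-1/2},
\end{equation}
subject to the above condition on $z,z'$ if $p=2$.

For (b), put $\varpi=e^{2\pi\mathrm i/R}$, $z_\iota=\zeta\varpi^\iota$ and $z'_\iota=\zeta'\varpi^\iota$. The condition holds, and the limit is
\[
\det(I-\zeta^R\sA^R)^{-1/2}\det(I-\zeta'^R\sA^R)^{-1/2}\det(I-(\zeta\zeta')^R\widetilde\sA^R)^{-R/2}.
\]
The coefficient of $\zeta^R$ in $\mathcal Y$ is real, because conjugation permutes the arrays. Under $\PP$ its mean tends to $\frac12\Tr\sA^R\ge\frac12\|\sA\|^R$, and its variance tends to $\frac R2\Tr\widetilde\sA^R\le CR\|\sA\|^R$. Its second moment under $\QQ$ obeys the same bound. Dividing by the limiting mean proves (b).

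For (a), take $j=R=1$ and $B=p$, and apply Lemma~\ref{lem:mom} with the scale parameter $D$ set to $1$. Along a subsequence, the linear forms $\Phi_1^B$ and $\widetilde\Phi_1$ have limiting norms $a\ge cK$ and $\tilde a\le CK$. The limit of \eqref{eq:product} is $\exp(\frac12a^2(z^2+z'^2)+\frac12\tilde a^2z^2z'^2)$. So the coefficient of $z^2$ has limiting mean $a^2/2$ and variance $\tilde a^2/2$ under $\PP$, and second moment $O(K^2)$ under $\QQ$.
\end{proof}

\subsection{Fluctuation Bound}

In this subsection we assume $\|\sA\|\le1<\Lambda_*$. This forces $p\ge3$, since $\Lambda_*=\|\sA\|$ when $p=2$. Fix $\mathcal J\subseteq\{2,\dots,p\}$ and integers $R,m_0$. With $\varpi=e^{2\pi\mathrm i/R}$, put
\[
X_S=\sum_{j\in\mathcal J}z_jX_{S,j}(g)+z_0\sum_{\iota=1}^{R-1}\varpi^\iota X_{S,2}(g^{(\iota)}).
\]
The extra arrays will cancel the fluctuations caused by short cycles. For a power series in $z$, let $[\,\cdot\,]_*$ delete the terms of degree above $m_0$ in $z_0$ and then set $z_0=z_2$. If $2\notin\mathcal J$, it sets $z_0=0$ instead. Define real statistics $\cZ_\bd\in V_{\le d}$ by
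\[
\sum_\bd\cZ_\bd z^\bd=\Big[\EE\prod_S(1+X_S)\Big]_*,
\]
where the expectation is over all the Gaussian arrays.

For typical $x$, write $g_i=g_i^\perp+G_{b,a}/\sqrt{n_{b,a}}$ for $i\in I_{b,a}$. The array $g^\perp$ is independent of $G$. Define polynomials $\cE_\mm(G)$ by
\[
\sum_\mm\cE_\mm(G)z^\mm=\exp\Big(-\sum_{j\in\mathcal J}z_jDF_{j,x}(G/\sqrt D)\Big)\Big[\EE\Big(\prod_S(1+X_S)\,\Big|\,G\Big)\Big]_* .
\]
Then $\cE_0=1$. With $F_x=(F_{j,x})_{j\in\mathcal J}$, we have
\begin{equation}\label{eq:expand}
\cZ_\bd=\sum_{\mm\le\bd}\EE_G\Big[\frac{(DF_x(G/\sqrt D))^{\bd-\mm}}{(\bd-\mm)!}\,\cE_\mm(G)\Big].
\end{equation}
Let $\cE_{\mm,q}$ be the homogeneous part of $\cE_\mm$ of degree $q$. Before averaging, the coefficient of $z^\mm$ is homogeneous of degree $\sum_jjm_j$ in the Gaussian arrays. So $\cE_{\mm,q}$ vanishes unless $\sum_jjm_j-q$ is a nonnegative even integer. Put $\nu=\nu(\mm)=\sum_j(j/2-1)m_j\ge0$.

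\begin{lemma}\label{lem:master}
Fix $\eps>0$. For large $n$, all typical $x$ and all $1\le m\le D$,
\begin{equation}\label{eq:master}
\|\cE_{\mm,q}(G)\|_x\le Ce^{\eps m}\Lambda_*^{m/2}\Big(\frac mD\Big)^{\nu/2}\Big(\frac{C\|G\|^2}{\sqrt{mn}}\Big)^{q/2}.
\end{equation}
The same bound holds in $L^2(\QQ)$ if $\cE_\mm$ is defined with $F_x=0$. For every $x$ and $D/2\le d\le D$, we also have $\|\cZ_\bd\|_x\le(C(1+\xi_x))^{CD}$.
\end{lemma}
\begin{proof}
By Cauchy's estimate in $G$, it is enough to find $\kappa>0$ such that
\begin{equation}\label{eq:master2}
\|\cE_\mm(G)\|_x^2\le Ce^{2\eps m}\Lambda_*^m(m/D)^\nu\quad\text{for complex $G$ with }\|G\|^2\le\kappa\sqrt{mn}.
\end{equation}
We treat each of the at most $m_0+1$ powers of $z_0$ separately. Form $g$ using $G$, and form an independent $g'$ using $\overline G$. Define $w_S$ as in \eqref{eq:product}. The squared norm is the expectation of a coefficient, of degree $m$ in each of $z$ and $z'$, of the entire function
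\begin{equation}\label{eq:entire}
\exp\Big(\sum_S\EE_x[X_SX'_S]+z_0H+z_0'H'\Big)\prod_S(1+w_S)e^{-w_S}.
\end{equation}
Here $H=\sum_{S}\sum_{\iota\ge1}\varpi^\iota\EE_xX_{S,2}(g^{(\iota)})$. The first moments involving $g$ and $g'$ have cancelled exactly, by Lemma~\ref{lem:mom}(a).

Let $U$ be the variable $\mathsf U$ of Lemma~\ref{lem:mom}(b), formed from $g^\perp$ and $g'^\perp$. By rotation invariance, $U_{b,a}$ is a normalized sum of $n_{b,a}-1$ independent terms, and Lemma~\ref{lem:md}(b) applies to $U$. For the pair $g,g'$ we have $\mathsf U=U+O(\kappa)$ and $\mathsf u,\mathsf u'=O(\sqrt\kappa)$.

Realize $g^\perp$ and $g'^\perp$ by subtracting cell averages from standard Gaussian arrays. Let $\chi_i$ be one plus the total squared norm of all the standard Gaussian vectors at $i$, and take $Z$ from Lemma~\ref{lem:squares}. Consider the cell sums of the extra arrays, and the cell sums of outer products of one of $g^\perp,g^{(\iota)}$ with one of $g'^\perp,g'^{(\iota')}$. Let $\Xi$ be $Z+\|U\|$ plus $(mn)^{-1/2}$ times the sum of their norms. Lemmas~\ref{lem:md}(a) and~\ref{lem:squares}, with H\"older's inequality, give $\EE e^{cm\Xi}\le e^{Cm}$.

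For each realization of the arrays, apply Cauchy's estimate to \eqref{eq:entire} on the torus
\[
|z_j|=|z'_j|=\tau\lambda_j\quad(j\in\mathcal J),\qquad|z_0|=|z'_0|=\tau/m,
\]
where $\tau\le2$ will depend on the realization. This costs a factor of at most $m^{2m_0}\tau^{-2m}(m/D)^\nu$. We have $\|g_i\|,\|g_i'\|\le CZ\sqrt{\chi_i}$, so \eqref{eq:size} gives $|w_S|\le C\tau\Xi^{2p}\gamma_p(m)\prod_{i\in S}\chi_i$. Since $|(1+w)e^{-w}|\le e^{2\min(|w|,|w|^2)}$, Lemma~\ref{lem:squares} bounds the product in \eqref{eq:entire} by $\exp(C\tau\Xi^{6p}(1+m^2/n))$.

On $\{\Xi>T\}$ take $\tau=\Xi^{-6p}$. By Lemma~\ref{lem:mom}, \eqref{eq:entire} is then at most $e^{Cm}$, so the coefficient is at most $(C\Xi)^{Cm}(m/D)^\nu$. By Lemma~\ref{lem:md}(c), this event contributes at most $(m/D)^\nu$ for a constant $T$ that is independent of $\kappa\le1$.

On $\{\Xi\le T\}$ take $\tau^2=\Lambda_*^{-1}e^{1-\|U\|^2/2}$. The terms of the exponent that involve $z_0$ or $z'_0$ are $O_T(1)$. By Lemma~\ref{lem:mom}(b),(c) and \eqref{eq:abs}, the other terms total at most
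\[
\tau^2m\Big(\sum_{j\in\mathcal J}|\widetilde\Phi_j(U)|+C_T\sqrt\kappa+o(1)\Big)\le m\big(1+C_T\sqrt\kappa+o(1)\big).
\]
For small $\kappa$, the coefficient is therefore at most $Ce^{\eps m}\Lambda_*^m(m/D)^\nu e^{m\|U\|^2/2}$. Lemma~\ref{lem:md}(b) now gives \eqref{eq:master2}. The proof under $\QQ$ is the same, with no first moments.

For the last claim, use \eqref{eq:product} without conditioning on $G$, and take $m=d$. Define $\Xi$ with $g,g'$ in place of $g^\perp,g'^\perp$, and add to it $\|G\|/\sqrt m$ for each array. The coefficient bounds in Lemma~\ref{lem:mom}(a),(b) hold for every $x$. So the choice $\tau=(\Xi(1+\xi_x))^{-6p}$ bounds the generating function by $e^{Cm}$, and Cauchy's estimate gives the claim.
\end{proof}

For fixed $m$, the terms that will survive extrapolation are those with $\nu=q=0$. Then $m=m_2$, and we write $\cE^\circ_m=\cE_{\mm,0}$. If $2\notin\mathcal J$, the only such term is $\cE_0^\circ=1$.

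\begin{lemma}[Removing short cycles]\label{lem:cycles}
Suppose $2\in\mathcal J$, and fix $\zeta_0<1$ and $\eta>0$. One can choose $R$ and $m_0$ so that, for every $m_1\ge m_0$, all large $n$, typical $x$ and $\zeta\in[-\zeta_0,\zeta_0]$,
\[
\Big\|\sum_{m\le m_1}\zeta^m\cE^\circ_m-\Delta(\zeta)\Big\|_x\le\eta,\qquad\text{where }\Delta(\zeta)=\det(I-\zeta\sA)^{1/2}.
\]
\end{lemma}
\begin{proof}
Repeat the derivation of \eqref{eq:kernel}, with the weights $z_2,z_0\varpi,\dots,z_0\varpi^{R-1}$ and with $g^\perp$ as the first array. The first moment for that array is now zero, and the limits of the cell sums of outer products are unchanged. So the limit is \eqref{eq:kernel} with the two factors for $\iota=0$ omitted from its first product.

Since $\|\widetilde\sA\|\le\|\sA\|\le1$, the Taylor series of this limit converges absolutely when all variables have modulus at most $\zeta_0$. For fixed $R$, the effect of the truncations therefore vanishes as $m_0\to\infty$, uniformly in $m_1\geq m_0$ and $\zeta$. Without truncation, the limiting mean is $\Delta(\zeta)\det(I-\zeta^R\sA^R)^{-1/2}$. The limiting second moment is the square of this mean times $\det(I-\zeta^{2R}\widetilde\sA^R)^{-R/2}$. Both determinant factors tend to one as $R\to\infty$, uniformly in $\zeta$.
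\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}: Matching Upper Bound}\label{sec:proof}

\begin{proof}
It suffices to show that $\liminf\Err_{\le D}=0$ along every subsequence.

\medskip\noindent\textbf{Step 1: Reduction.}
As in \cite{Kun24b}, resample each observation from $\mu_\avg$ with probability $\eta$. This multiplies $\Lambda$ and $\Lambda_1$ by $(1-\eta)^2$. It cannot decrease $\Err_{\le D}$, because averaging a test over the resampling increases neither its coordinate degree nor its error.

Fix a large $K$, and resample just enough to ensure $\Lambda\le2$ and $\Lambda_1\le K$. Along a subsequence, either $\Lambda_1=K$ or $\liminf\Lambda>1$. In the first case, Proposition~\ref{prop:warm}(a) gives $\liminf\Err_{\le D}\le C/K^2$. As $K$ is arbitrary, it is enough to show $\liminf\Err_{\le D}=0$ in the second case. By \eqref{eq:abs}, choose $B$ so that $\Lambda_*>1$. If $\|\sA\|>1$, Proposition~\ref{prop:warm}(b) applies. So assume $\|\sA\|\le1<\Lambda_*$, and put $\eps=\frac1{10}\log\Lambda_*$.

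\medskip\noindent\textbf{Step 2: Proportions of the interaction orders.}
Let $V_*$ be a positive semidefinite maximizer in the limiting problem that defines $\Lambda_*$. Let $\alpha^*$ be the probability vector proportional to $(\lim\Phi_j^B(V_*))_{j\ge2}$, and let $\mathcal J$ be its support. Stationarity under scaling of $V_*$ gives $\|V_*\|^2=\sum_jj\alpha_j^*$.

For a probability vector $\alpha\ge\alpha^*/2$ on $\mathcal J$, put $\beta=\sum_jj\alpha_j\in[2,p]$. Let $\theta$ be uniform on the sphere $\|\theta\|^2=\beta$ in $\RR^N$, and define
\[
y_j(\theta)=e^{1-\beta/2}F_j(\theta)/\alpha_j,\qquad\psi(\theta)=\prod_{j\in\mathcal J}|y_j(\theta)|^{\alpha_j}.
\]
Define $y_{j,x}$ and $\psi_x$ in the same way from $F_{j,x}$. By \eqref{eq:abs} and Lemma~\ref{lem:mom}(a), $\sum_j\alpha_j|y_j|\le\Lambda_*+o(1)$, and the same holds for $y_{j,x}$ when $x$ is typical. For $\alpha=\alpha^*$ and $\theta=\mathcal V^*V_*$, every $y_j$ tends to $\Lambda_*$.

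There are $\eps_1,C_1>0$, independent of $\alpha$, such that for all vectors $y$ and all $s\ge0$,
\begin{equation}\label{eq:stable}
\sum_j\alpha_j|y_j|\le e^{\eps_1}\Lambda_*,\quad\prod_j|y_j|^{\alpha_j}\ge e^{-\eps_1-s}\Lambda_*
\quad\Longrightarrow\quad\min_j|y_j|\ge e^{-\eps-C_1s}\Lambda_* .
\end{equation}
For $s\le\eps_1$, this follows by compactness from the equality case of the AM--GM inequality. For $s>\eps_1$, all $|y_j|$ are bounded, so $|y_j|\ge ce^{-s/\alpha_j}$, and we take $C_1$ large.

Choose $\eps_2$ small in terms of $\eps,C_1,\alpha^*,p$. Then choose $\eps_3\le\eps_1$ small compared with $\eps\eps_2$. Fix a rational $\alpha$ so close to $\alpha^*$ that $\max\psi\ge e^{-\eps_3/2}\Lambda_*$ for large $n$. Let $q_0$ be such that every $q_0\alpha_j$ is an even integer. Then $\psi^{q_0}$ is a nonnegative form.

\medskip\noindent\textbf{Step 3: The test.}
Put $\ell=\lceil D\delta^{1/8}+\sqrt D\rceil$ and $h=D/\sqrt\ell$, so that
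\begin{equation}\label{eq:scales}
D\ll h^2\ll D/\delta\le n .
\end{equation}
Take $A,\psi_0,t(\theta),v_0$ from Lemma~\ref{lem:level}. For large $n$ we have $\psi_0\ge e^{-\eps_3}\Lambda_*$. Take $d_i,c_i,W$ from Lemma~\ref{lem:rice}, with the window $[(1-\eps_3)D,D]$. Fix an accuracy $\eta>0$. If $2\in\mathcal J$, take $R,m_0$ from Lemma~\ref{lem:cycles} with $\zeta_0=e^{2\eps}/\Lambda_*$.

For $d\in\{d_1,\dots,d_\ell\}$ and $\bd=d\alpha$, define
\[
N_d=\frac{(D\alpha)^\bd}{\bd!}\,(e^{\beta/2-1}\psi_0)^d\ \EE\Big(\frac{\|G\|^2}{\beta D}\Big)^{\beta d/2},\qquad
f=\sum_{i=1}^\ell c_i\frac{\cZ_{d_i\alpha}}{N_{d_i}}\in V_{\le D},
\]
where $G$ is standard Gaussian in $\RR^N$. The function $f$ does not depend on $x$. By Stirling's formula,
\[
N_d=\psi_0^d\,(d/D)^{(\beta/2-1)d}e^{o(D)}\ge\Lambda_*^de^{-C_p\eps_3D},
\]
where $C_p$ depends only on $p$.

\medskip\noindent\textbf{Step 4: Exponentially small terms.}
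By \eqref{eq:xi} and the last claim of Lemma~\ref{lem:master}, atypical $x$ contribute $e^{-\omega(D)}$ to $\EE_\PP f^2$. From now on $x$ is typical.

Summing \eqref{eq:master} over $q\le pm$ and using $u^{q/2}\le e^{uq/2}$, we get
\[
\|\cE_\mm(G)\|_x\le CDe^{\eps m}\Lambda_*^{m/2}e^{C\delta\|G\|^2}.
\]
Let $d'=d-m$. If $d'\ge1$, homogeneity and \eqref{eq:abs}, applied at $(1-\eps_3)G/\sqrt{d'}$, give
\[
\sum_j|DF_{j,x}(G/\sqrt D)|\le(1-\eps_3)^{-p}(\Lambda_*+o(1))\,\frac{d'}e\exp\Big(\frac{(1-\eps_3)^2\|G\|^2}{2d'}\Big).
\]
By the multinomial theorem and $d'!\ge(d'/e)^{d'}$, the term $\mm$ of \eqref{eq:expand}, divided by $N_d$, has norm at most $e^{C_p\eps_3D}e^{\eps m}\Lambda_*^{-m/2}$. For $m>\eps_2D$ this is $e^{-\Omega(D)}$, by the choice of $\eps_3$. Under $\QQ$ we use the expansion with $F_x=0$, in which only the term $\mm=\bd$ appears.

Now $\sum_i|c_i|\le e^{o(D)}$ and $v_0\ge h^{-A}$. Hence $\EE_\QQ f^2=o(v_0^2)$, and the terms with $m>\eps_2D$ contribute $o(v_0)$ to $f$ in the norm $\|\cdot\|_x$.

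\medskip\noindent\textbf{Step 5: Dependence on the degree.}
Let $m\le\eps_2D$, and put $u=(\sum_jjm_j-q)/2$, so that $m-u=q/2-\nu$. Integrate \eqref{eq:expand} in polar coordinates, using
\[
\EE\|G\|^{\beta d-2u}=\EE\|G\|^{\beta d}\prod_{i=1}^u(\beta d+N-2i)^{-1}.
\]
Put $t_x=h\log(\psi_0/\psi_x)$, which is finite for almost every $\theta$. The entries of $\bd$ are even, so $y_x^\bd=\psi_0^de^{-dt_x/h}$. The part of $f$ coming from $\cE_{\mm,q}$ is therefore exactly $\EE_\theta\cT_{\mm,q}$, where
\begin{align*}
\cT_{\mm,q}&=y_x^{-\mm}\,\cE_{\mm,q}(\sqrt D\,\theta)\sum_ic_i\,\rho(d_i)\,e^{-d_it_x/h},\\
\rho(r)&=e^{(1-\beta/2)m}\prod_{j\in\mathcal J}\prod_{i=0}^{m_j-1}\frac{r-i/\alpha_j}D\ \prod_{i=1}^u\frac D{r+(N-2i)/\beta}.
\end{align*}
Since $\psi_x^{q_0}=\psi^{q_0}+O(\xi_x)$, we have
\begin{equation}\label{eq:shift}
|\min(t_x,h)-\min(t,h)|\le Ch\xi_x .
\end{equation}
By \eqref{eq:xi} and \eqref{eq:scales}, $h\xi_x\to0$ in probability, and $\EE e^{Ch^2\xi_x^2}=O(1)$ for every $C$. For typical $x$, we also get $(t_x)_-\le A\log h+Ch\delta^{1/4}=o(\sqrt\ell)$.

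\medskip\noindent\textbf{Step 6: A summable bound.}
Fix $\eps_4\le1/(4A)$ small compared with $\eps$. We evaluate the sum in $\cT_{\mm,q}$ by Lemma~\ref{lem:rice}, with
\[
r_0=\min\big\{D/2,\ h\max(\eps_4\sqrt{m+1},\,t_x/12)\big\}.
\]
By \eqref{eq:scales}, for large $n$ we have $r_0\ge m/(2\eps_2)$ and $r_0\ge\sqrt{mD}$, and $r_0\to\infty$. As $\eps_2$ is small, the poles of $\rho$ lie to the left of $r_0$, and $|\rho(r)|\le e^{\eps m}(|r|/D)^{q/2-\nu}$ on the contour. Combining this with \eqref{eq:master} and \eqref{eq:stable} gives
\begin{equation}\label{eq:integrand}
\big\|y_x^{-\mm}\cE_{\mm,q}(\sqrt D\,\theta)\rho(r)\big\|_x\le Ce^{-2\eps m}\,e^{C_1m(t_x)_+/h}\Big(\frac{\sqrt{mD}}{|r|}\Big)^\nu\Big(\frac{C|r|}{\sqrt{mn}}\Big)^{q/2}.
\end{equation}
For $m=0$ the last two factors are read as $1$. The factor with exponent $\nu$ is at most one. Since $q\le pm$ and $h^2=o(n)$, the last factor is at most $e^{C|r|\sqrt{m/n}}=e^{o(m+|r|^2/h^2)}$. Also $C_1m\le r_0/2$.

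If $t_x\ge0$, then $|e^{-rt_x/h}|\,e^{C_1mt_x/h}\le e^{-r_0t_x/(2h)}$ on the contour. The choice of $r_0$ gives
\[
\frac{3r_0^2}{h^2}-\frac{r_0t_x}{2h}\le3\eps_4^2(m+1)-\frac{\min(t_x^2,\ell)}{48}.
\]
If $t_x<0$, then $r_0/h\le\eps_4\sqrt{m+1}$. On the vertical side, $|e^{-rt_x/h}|\le e^{\eps_4(m+1+t_x^2)/2}$. On the arc, $|e^{-rt_x/h}|\le e^{3\sqrt\ell\,|t_x|}=e^{o(|r|^2/h^2)}$.

In both cases, the factor $e^{-|r|^2/(5h^2)}$ from $W$ makes the remaining integral against $|dr|/h$ bounded. Using \eqref{eq:shift} and $h\ge\sqrt\ell$ to replace $t_x$ by $t$, we obtain
\begin{equation}\label{eq:dom}
\|\cT_{\mm,q}\|_x\le Ce^{-\eps m}e^{Ch^2\xi_x^2}\,\mathcal H(t),\qquad\mathcal H(t)=\exp\Big(2\eps_4t_-^2-\frac{\min(t_+^2,\ell)}{96}\Big).
\end{equation}
Note that $e^{-\ell/96}=o(v_0)$. Lemma~\ref{lem:level} then gives $\EE_\theta\mathcal H(t)=O(v_0)$. It also shows that $\limsup_nv_0^{-1}\EE_\theta[\mathcal H(t);|t|>T]\to0$ as $T\to\infty$. There are polynomially many pairs $(\mm,q)$ for each $m$. So for large constants $m_1$ and $T$, discarding all terms with $m>m_1$ or $|t|>T$ changes $f$ by at most $\eta v_0$, in $L^2$ of the joint law of $(x,Y)$.

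\medskip\noindent\textbf{Step 7: The limit.}
Fix $m\le m_1$ and $|t|\le T$. By \eqref{eq:dom} and uniform integrability, we may assume $h\xi_x=o(1)$. Then $t_x=t+o(1)$, and $r_0/h$ lies between positive constants. If $\nu>0$ or $q>0$, then \eqref{eq:integrand} contains a positive power of $\sqrt D/h$ or of $h/\sqrt n$. By \eqref{eq:scales}, $\|\cT_{\mm,q}\|_x=o(1)$.

If $\nu=q=0$, then $\rho(r)=e^{(1-\beta/2)m}+o(1)$ on the contour. Substitute $r=hz$. By dominated convergence, the sum in $\cT_{\mm,0}$ equals $e^{(1-\beta/2)m}\mathcal K(t)+o(1)$, where
\[
\mathcal K(t)=\frac1{2\pi\mathrm i}\int_{r_0/h+\mathrm i\RR}e^{\varsigma z^2-zt}\,dz=\frac{e^{-t^2/(4\varsigma)}}{\sqrt{4\pi\varsigma}}.
\]
If $2\in\mathcal J$, put $\zeta(\theta)=e^{1-\beta/2}/y_2(\theta)$. By \eqref{eq:stable}, $|\zeta|\le\zeta_0$. The remaining terms sum to $\mathcal K(t)\sum_{m\le m_1}\zeta^m\cE^\circ_m+o(1)$, and Lemma~\ref{lem:cycles} applies. If $2\notin\mathcal J$, they sum to $\mathcal K(t)+o(1)$, and we put $\zeta=0$.

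All these errors are uniform on $\{|t|\le T\}$, which has probability $O_T(v_0)$. Therefore
\[
\|f-\mathfrak m\|_{L^2(\PP)}\le(C\eta+o(1))v_0,\qquad\mathfrak m=\EE_\theta\big[\mathcal K(t)\Delta(\zeta);\ |t|\le T\big].
\]
Here $\mathfrak m$ is deterministic. The constant $C$ is independent of $\eta$, because $\EE_\theta\mathcal K(t)\le Cv_0$.

The function $\Delta$ is bounded below on $[-\zeta_0,\zeta_0]$. Lemma~\ref{lem:level} gives $\Pr[-T_0<t\le0]\ge v_0/2$ for some $T_0=T_0(A)$, and we may assume $T\ge T_0$. So $\mathfrak m\ge cv_0$, with $c$ independent of $\eta$. Together with Step 4, the test $f/\mathfrak m$ shows that $\limsup\Err_{\le D}\le C\eta^2$ along our subsequence. Since $\eta$ was arbitrary, the theorem follows.
\end{proof}

\section{Applications}

We use that a form $\Phi_j$ of degree $j$ with $a=\sup_{\|V\|=1}\Phi_j(V)\geq0$ satisfies
\begin{equation}\label{eq:pure}
\sup_Ve^{1-\|V\|^2/2}\Phi_j(V)=e(j/e)^{j/2}a .
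\end{equation}
All $\Phi_j$ are nonnegative on positive semidefinite $V$. So $\Lambda$ lies between the maximum and the sum of these numbers over $j\ge2$.

\subsection{Proof of Corollary~\ref{cor:tensor}: Characteristic Tensors}

\begin{proof}
By weak symmetry, $\Gamma_J$ depends only on $j=|J|$, and it defines a symmetric multilinear form on matrices. With $\overline V=\int_0^1V(t)\,dt$, this gives
\[
\Phi_j(V)=\frac1{p!\,\gamma_j}\binom pj\langle\Gamma_{[j]},\overline V^{\otimes j}\rangle,
\]
so constant $V$ are optimal.

For $v\in\RR^{k\times k}$ put $V=\sum_{a,b}v_{ab}\phi(a)\phi(b)^\top$. Then $\|V\|_F\le k\|v\|$, with equality if the rows and columns of $v$ sum to zero, and such $v$ produce every $V$. For these $v$ we have $\langle\bT^{(j)},v^{\otimes j}\rangle=\frac1{p!}\langle\Gamma_{[j]},V^{\otimes j}\rangle$. When $j=p_*$ the identity holds for every $v$, because $M_J=0$ for $|J|<p_*$. Also, $|\Phi_j|$ and $\Phi_j$ have the same supremum, by Lemma~\ref{lem:lieb}. Hence
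\[
\sup_{\|V\|=1}\Phi_j(V)\le\binom pj\frac{\|\bT^{(j)}\|_\inj}{k^j\gamma_j(D)},
\]
with equality for $j=p_*$. Since $\Lambda_1=0$, the corollary follows from \eqref{eq:pure} and Theorems~\ref{thm:lower} and~\ref{thm:upper}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:csp}: Planted Constraint Satisfaction}

\begin{proof}
Take $\phi(a)=a$ for $a\in\{\pm1\}$. Then $M_J(y)=\widehat Q(J)\prod_{i\in J}y_i$ if a clause is present, and $M_J=0$ otherwise. So $\Gamma_J=\widehat Q(J)^2m/\binom np$ and $\Lambda_1=0$. By symmetry,
\[
\sup_{\|V\|=1}\Phi_j(V)=(1+o(1))\,mw\,n^{-j/2}D^{j/2-1}.
\]
The higher orders are smaller by a factor $O(\delta)$. By \eqref{eq:pure}, $\Lambda=(1+o(1))m/m_*$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:latin}: Group Problems}

\begin{proof}
The Latin square property gives $M_{\{1\}}=M_{\{2\}}=0$. Viewed as a matrix, $M_{\{1,2\}}(y)=\gamma n^{-1/2}O_y$, where $O_y=\frac1k\sum_{a*b=y}\phi(a)\phi(b)^\top$. This matrix is orthogonal, since it represents a permutation acting on mean-zero functions. Hence
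\[
\Phi_2(V)=\gamma^2\int_{s<t}\EE_y\Tr\big(O_y^\top V(s)O_yV(t)^\top\big)\,ds\,dt\le\frac{\gamma^2}2\Big(\int_0^1\|V(t)\|_F\,dt\Big)^2\le\frac{\gamma^2}2\|V\|^2 ,
\]
with equality when $V$ is a constant multiple of $I$. Thus $\Lambda_1=0$ and $\Lambda(D)=\gamma^2$ for every $D$. Apply Remark~\ref{rem:linear} and Theorem~\ref{thm:upper}.
\end{proof}

\end{document}
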